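\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\HCR}{\mathcal H^c_{r,R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\CT}{CT}
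\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sg}{sg}
\allowdisplaybreaks[1]

\title[Centres of Hecke--Clifford superalgebras]{The Dipper--James problem for Hecke--Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke--Clifford superalgebra, centre, Jucys--Murphy element, queer $q$-Schur superalgebra}
\subjclass[2010]{20C08, 17A70, 05E05}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring in which $2$ and $q$ are invertible. We prove that the even centre of the Hecke--Clifford superalgebra $\HCR$ consists of the symmetric polynomials in the Jucys--Murphy elements if and only if the product of cyclotomic polynomials $\Phi_4(q)\Phi_6(q)\cdots\Phi_{2\lfloor r/2\rfloor}(q)$ is not a zero divisor in $R$. Thus the spin analogue of the Dipper--James conjecture holds over $\ZZ[\frac12,q^{\pm1}]$ and over every field at roots of unity of odd order. At a root of unity of even order $2e\geq4$, it fails exactly when $r\geq2e$.

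The proof uses a case of the SDP commutation condition of Du, Gu, Li and Wan and computes only the head parts of iterated partial traces. We also obtain an integral basis of the centre, and the corresponding results for queer $q$-Schur superalgebras $\mathcal Q_q(n,r;R)$ with $n\geq r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an algebra with a commuting family of Jucys--Murphy elements, the symmetric polynomials in that family are central elements whose action can be read off from the weights of a module. A basic question is whether the algebra has any other central elements. Jucys and Murphy \cite{Mu} showed that the group algebra of the symmetric group has none. Dipper and James \cite{DJ} conjectured the same for the Hecke algebra of type $A$, and Francis and Graham \cite{FG} proved this over every commutative ring. Recently, Hu, Mathas, Shi and Webster \cite{HMSW} used quiver varieties to prove the analogous conjecture for Ariki--Koike algebras.

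In spin representation theory, the place of the Hecke algebra is taken by Olshanski's Hecke--Clifford superalgebra $\HCR$ \cite{Ol}. For its even centre, the question has a positive answer in the degenerate case $q=1$ \cite{BK2,Ru}. Over the field of rational functions in $q$, a positive answer follows from the semisimple theory of \cite{JN}, and bases of that centre are constructed in \cite{LY}. To our knowledge, the question has remained open integrally and at roots of unity. There the algebra is governed by the twisted affine types $A^{(2)}$ and $D^{(2)}$, with odd simple roots \cite{BK1,Ts,KKT}, which are not covered by \cite{HMSW}. Li and Shi \cite{LS1} have constructed symmetrising forms under an invertibility condition, with the study of such centres as an intended application.

This paper answers the question for every $q$ and over every commutative ring containing $\frac12$. Let $\cZ_R$ be the even part of the centre of $\HCR$. Let $\cJ_R\subseteq\cZ_R$ be the algebra of symmetric polynomials in the Jucys--Murphy elements $y_1,\dots,y_r$ of Definition \ref{def:JM}. With $\Phi_d$ the $d$th cyclotomic polynomial, put
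\[
\Psi_r(q)=\prod_{2\leq e\leq r/2}\Phi_{2e}(q).
\]

\begin{thm}\label{main}
Let $R$ be a commutative ring with $2,q\in R^\times$.
\begin{enumerate}
\item There are symmetric functions $f_\mu$ over $\ZZ[q+q^{-1}]$, indexed by partitions and independent of $r$ and $R$, such that the elements $f_\mu(y_1,\dots,y_r)$ with $2|\mu|+\ell(\mu)\leq r$ form an $R$-basis of $\cJ_R$.
\item We have $\cZ_R=\cJ_R$ if and only if $\Psi_r(q)$ is not a zero divisor in $R$.
\end{enumerate}
\end{thm}

Over a field of characteristic $p\neq2$, the equality $\cZ_R=\cJ_R$ therefore fails in exactly two situations: $q$ has even order between $4$ and $r$, or $q=-1$ and $0<2p\leq r$. The smallest counterexample has $r=4$ and $q^2=-1$. In particular, and in contrast to the Hecke algebra, the dimension of the even centre depends on $q$.

Our approach has points of contact with the work of Du, Gu, Li and Wan \cite{DGLW} on multiplication formulas in queer $q$-Schur superalgebras. They determine when a Clifford generator passes through a basis element $T_w$ without an error term (the SDP condition), and they compute only the ``head part'' of a product, bounding the ``tail part'' by a partial order. We use a case of the first idea, and our computation of top degree terms resembles the second. Where the SDP condition holds, it gives a partial trace from rank $n+1$ to rank $n$. Where it fails, the error term is a square root of a Jucys--Murphy element. Iterating the partial trace gives linear forms on $\cJ_R$ whose head parts can be computed. These head parts form a matrix of determinant $\pm1$, so the tails are never needed.

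Several other ideas are borrowed. The reduction to a top degree matrix independent of $r$ follows \cite{FG}. The element $\Gamma$ of \S3 was found by Li and Shi \cite{LS1}. The operator $\beta$ of \S4 is a version of the Lax operator of Nazarov and Sklyanin \cite{NS}, and the change of coordinates made there is modelled on the conjugation of Negu\c t's operators by $\nabla$ (cf.\ \cite{Ne}). The extra central elements of \S7 are a twisted form of the classical Reynolds ideal.

Section 2 fixes the definitions and quotes the facts that we need. In \S3, we compute the partial traces. The operators that describe their head parts are studied in \S4, and the basis of $\cJ_R$ is obtained in \S5. The centre over a field is treated in \S6 when $\Psi_r(q)\neq0$ and in \S7 when $\Psi_r(q)=0$. In \S8, we deduce Theorem \ref{main} and apply it to queer $q$-Schur superalgebras. One exceptional case of \S7 is settled in the appendix.

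\medskip
{\bf Some Notations.} For a partition $\mu$, let $|\mu|$ be its size and $\ell(\mu)$ its number of parts. Let $\SP_r$ be the set of strict partitions of $r$. By Euler's identity, $|\SP_r|$ is also the number of partitions of $r$ into odd parts. The boxes in row $i$ of the shifted diagram of $\la\in\SP_r$ have \emph{contents} $0,1,\dots,\la_i-1$. We write $[a,b]=ab-ba$, without signs. An \emph{even trace} on a superalgebra is a linear form that vanishes on odd elements and on all $[a,b]$. Simple supermodules are counted up to parity change.

\section{The Hecke--Clifford superalgebra and its Jucys--Murphy elements}

The superalgebra $\HCR$ has even generators $T_1,\dots,T_{r-1}$ and odd generators $c_1,\dots,c_r$. The $T_i$ satisfy the braid relations, distinct $c_j$ anticommute, and
\[
(T_i-q)(T_i+1)=0,\qquad c_j^2=-1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\neq i,i+1).
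\]
Let $\mathcal C_r$ be the Clifford subalgebra generated by the $c_j$. The symmetric group $\fS_r$ acts on it by permuting the generators. The elements $aT_w$, where $a$ is an ordered monomial in the $c_j$ and $w\in\fS_r$, form a basis of $\HCR$.

Part (2) below is \cite[Th.~4.6]{DGLW} in the case of permutation matrices. For part (1), see \cite[(2.4)]{DW} or \cite[Lem.~2.1]{DGLW}.

\begin{prop}\label{SDP}
Let $R=\ZZ[\frac12,q^{\pm1}]$ and $w\in\fS_r$.
\begin{enumerate}
\item For $a\in\mathcal C_r$, we have $T_wa\in w(a)T_w+\sum_{w'<w}\mathcal C_rT_{w'}$, where $<$ is the Bruhat order.
\item The SDP condition $c_{w(k)}T_w=T_wc_k$ holds if and only if $w(j)<w(k)$ for all $j<k$.
\end{enumerate}
\end{prop}

The two extreme cases of (2) are the ones we use. The condition always holds when $w(k)=r$, and this is the starting point of \S3. For $k>1$, it fails when $w(k)=1$, although it holds modulo $q-1$.

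\begin{defn}\label{def:JM}
Over $\ZZ[\frac12,q^{\pm1}]$, define $m_k$ and the \emph{Jucys--Murphy element} $y_k$ by
\[
c_1T_1\cdots T_{k-1}=T_1\cdots T_{k-1}\big(c_k+(q-1)m_k\big),\qquad y_k=q\,m_k^2\qquad(1\leq k\leq r).
\]
Over any other $R$, define them by specialisation.
\end{defn}

\begin{conv}\label{conv}
The ring obtained by adjoining $v=\sqrt q$ and $\sqrt{-1}$ to $R$ is free over $R$, so this extension affects neither assertion of Theorem \ref{main}. We may therefore replace $T_i$ by $v^{-1}T_i$ and $c_j$ by $\sqrt{-1}\,c_j$. From now on, with $\xi=v-v^{-1}$,
\[
T_i^2=\xi T_i+1,\qquad c_j^2=1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_{i+1}=c_iT_i-\xi(c_i-c_{i+1}).
\]
Let $\cH_r$ be this superalgebra over $\cA=\ZZ[\frac12,v^{\pm1}]$. For an $\cA$-algebra $R$, put $\cH_{r,R}=R\otimes_\cA\cH_r$. Let $\KK$ be an algebraic closure of $\CC(v)$.
\end{conv}

Put
\[
\bar c_k=(T_1\cdots T_{k-1})^{-1}c_1(T_1\cdots T_{k-1}),\qquad X_k=c_k\bar c_k,\qquad
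\check T_i=c_{i+1}T_i^{-1}c_i=T_i+\xi c_ic_{i+1}.
\]
Then $X_1=1$ and $X_{k+1}=\check T_kX_kT_k$. So the $X_k$ are the elements introduced by Jones and Nazarov \cite{JN}. (For their expression as products of two odd elements, compare \cite{Sa}.) By \cite[\S3]{JN} or \cite[\S2]{BK1}, the $X_k$ commute with each other, $X_k$ commutes with $c_j$ for $j\neq k$ and with $T_i$ for $k\neq i,i+1$, and
\begin{equation}\label{aff}
\begin{gathered}
c_kX_k=X_k^{-1}c_k,\qquad T_iX_{i+1}=X_iT_i+\xi(1-c_ic_{i+1})X_{i+1},\\
X_{i+1}T_i=T_iX_i+\xi(X_{i+1}+c_ic_{i+1}X_i),\qquad
X_{i+1}^{-1}T_i=T_iX_i^{-1}-\xi(X_i^{-1}+c_ic_{i+1}X_{i+1}).
\end{gathered}
\end{equation}
Since $\bar c_k\equiv c_k\pmod\xi$, the elements $L_k=(X_k-1)/\xi$ and $\bar L_k=(X_k^{-1}-1)/\xi$ lie in $\cH_r$. From Definition \ref{def:JM}, we get
\begin{equation}\label{Ly}
y_k=\frac{X_k+X_k^{-1}-2}{\xi^2},\qquad L_k+\bar L_k=\xi y_k,\qquad L_k\bar L_k=-y_k,\qquad c_kL_kc_k=\bar L_k.
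\end{equation}
The $y_k$ commute with all $c_j$ and $X_j$, and symmetric polynomials in them are central \cite[Th.~2.3]{BK1}. If $q-1$ is invertible in $R$, then $\cJ_R$ is the algebra of symmetric polynomials in the $X_k+X_k^{-1}$.

Let $[a]=(v^a-v^{-a})/\xi$ and $\gamma_a=2[a][a+1]/[2]\in\cA$. Then
\begin{equation}\label{gamma}
\gamma_a-\gamma_b=\frac{2[a-b][a+b+1]}{[2]},\qquad
4+\xi^2\gamma_a=\frac{2(v^a+v^{-a})(v^{a+1}+v^{-a-1})}{v+v^{-1}}.
\end{equation}

\begin{prop}[{\cite[\S6]{JN}, \cite[\S\S2--4]{WW}}]\label{known}\
\begin{enumerate}
\item The superalgebra $\cH_{r,\KK}$ is semisimple, with simple supermodules $U^\la$ $(\la\in\SP_r)$. The module $U^\la$ has type $\mathtt Q$ if $\ell(\la)$ is odd, and type $\mathtt M$ otherwise. The $y_k$ act diagonalisably on $U^\la$. Their joint eigenvalues are the $(\gamma_{a_1},\dots,\gamma_{a_r})$, where $(a_1,\dots,a_r)$ is the content sequence of a standard shifted tableau of shape $\la$.
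\item The even part of $\cH_r/[\cH_r,\cH_r]$ is a free $\cA$-module of rank $|\SP_r|$.
\item Let $\chi^\la$ be the character of $U^\la$ and $Q_\la$ the Schur $Q$-function. In terms of power sums, put $\sum_ng_ns^n=\exp\big(2\sum_{k\ \mathrm{odd}}(q^k-1)p_ks^k/k\big)$. For a partition $\mu$ of $r$, let $w_\mu$ be the standard Coxeter element of the Young subgroup $\fS_\mu$. Then
\[
\prod_{i}\frac{g_{\mu_i}}{q-1}=\sum_{\la\in\SP_r}2^{-\lceil\ell(\la)/2\rceil}\,\chi^\la\big(v^{r-\ell(\mu)}T_{w_\mu}\big)\,Q_\la.
\]
\end{enumerate}
\end{prop}

In particular, $\dim\cZ_\KK=|\SP_r|$, and $\prod_{a=0}^{r-1}(y_k-\gamma_a)=0$ in $\cH_r$. We write $\one_\la\in\cZ_\KK$ for the idempotent attached to $U^\la$.

\section{Some commutation relations and partial traces}

We regard $\cA=\cH_0\subset\cH_1\subset\cH_2\subset\cdots$ as a tower.

\begin{lem}\label{Mackey}
For $n\geq1$, there is a decomposition of $\cH_n$-bimodules
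\[
\cH_{n+1}=\cH_n\oplus\cH_nc_{n+1}\oplus\cH_nT_n\cH_n,
\]
in which the last summand is spanned by the $aT_w$ with $w\notin\fS_n$.
\end{lem}

\begin{proof}
Each $w\in\fS_{n+1}\setminus\fS_n$ is a reduced product $w's_n\cdots s_j$ with $w'\in\fS_n$ and $j\leq n$. Proposition \ref{SDP}(2) gives $c_{n+1}T_n\cdots T_j=T_n\cdots T_jc_j$. So the span in question is
\[
\sum_{j\leq n}\big(\cH_nT_n\cdots T_j+\cH_nT_n\cdots T_jc_j\big)\subseteq\cH_nT_n\cH_n.
\]
For the opposite inclusion, apply the same description to $\cH_n$ as a left $\cH_{n-1}$-module, and use that $T_n$ commutes with $\cH_{n-1}$.
\end{proof}

The \emph{partial trace} $E_{n+1}:\cH_{n+1}\to\cH_n$ is the projection onto the first summand. For $n=0$, set $E_1(1)=1$ and $E_1(c_1)=0$. We have
\begin{equation}\label{Markov}
E_{n+1}(T_nhT_n)=E_n(h)\qquad(h\in\cH_n).
\end{equation}
Indeed, both sides are $\cH_{n-1}$-bimodule maps in $h$. For $h=1,\,c_n,\,T_{n-1}$, the element $T_nhT_n$ equals $1+\xi T_n$, $\;c_{n+1}+\xi T_nc_n$, $\;T_{n-1}T_nT_{n-1}$, respectively.

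Let $\tau=E_1\cdots E_r$. This is the coefficient of $1$ in the basis $\{aT_w\}$, so that $\tau(aT_wT_{w'})=\tau(a)\delta_{ww',1}$ for $a\in\mathcal C_r$. Put $\Gamma=\prod_{k=1}^r(1+X_k)$. The next lemma gives a direct proof that $h\mapsto\tau(h\Gamma)$ is a trace; cf.\ \cite[Th.~1.1]{LS1}.

\begin{lem}\label{Nak}
The form $(h,h')\mapsto\tau(hh')$ on $\cH_r$ is perfect. The even automorphism $\nu$ defined by $\tau(hh')=\tau(h'\nu(h))$ satisfies
\[
\nu(\check T_i)=T_i,\qquad\nu(c_k)=c_kX_k,\qquad\nu(X_k)=X_k,\qquad h\Gamma=\Gamma\nu(h)\quad(h\in\cH_r).
\]
\end{lem}

\begin{proof}
It suffices to prove non-degeneracy over each residue field of $\cA$. Let $h=\sum a_wT_w\neq0$ with $a_w\in\mathcal C_r$, and take $w$ maximal with $a_w\neq0$. By Proposition \ref{SDP}(1), $\tau(haT_{w^{-1}})=\tau(a_w\,w(a))$. This is nonzero for a suitable monomial $a$.

Write a monomial as $a=a'a''$, where $a'\in\{1,c_i,c_{i+1},c_ic_{i+1}\}$ and $a''$ involves neither $c_i$ nor $c_{i+1}$. Then $T_ia=s_i(a)T_i+\xi a^\flat$, where $a^\flat=0,\ 0,\ (c_{i+1}-c_i)a'',\ (1+c_ic_{i+1})a''$ in the four cases. In each case $\tau(a^\flat+c_ic_{i+1}a)=0$. Hence
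\[
\tau(\check T_iaT_w)=\tau(a)\delta_{w,s_i}=\tau(aT_wT_i),
\]
that is, $\nu(\check T_i)=T_i$. Also $\nu(c_1)=c_1$, because $E_2\cdots E_r$ is a bimodule map onto the commutative algebra $\cH_1$. Since $c_{i+1}=\check T_i^{-1}c_i\check T_i$, it follows that $\nu(c_k)=\bar c_k=c_kX_k$.

By \eqref{aff}, we have $c_k\Gamma=\Gamma c_kX_k$ and
\[
\check T_iX_i=X_{i+1}T_i-\xi X_{i+1},\quad
\check T_iX_{i+1}=X_iT_i+\xi X_{i+1},\quad
\check T_iX_iX_{i+1}=X_iX_{i+1}T_i-\xi c_ic_{i+1}.
\]
Adding these three relations to $\check T_i=T_i+\xi c_ic_{i+1}$ gives $\check T_i\Gamma=\Gamma T_i$. Thus $h\Gamma=\Gamma\nu(h)$ for all $h$. Finally, $(1+X_k)(1+X_k^{-1})=4+\xi^2y_k$, so $\Gamma$ is invertible over $\KK$ by \eqref{gamma}. Therefore $\nu(X_k)=X_k$.
\end{proof}

\begin{cor}\label{twisted}
For any $\cA$-algebra $R$, the map $\zeta\mapsto\tau(\zeta\,\cdot\,)$ identifies $\cZ_R$ with the set of even linear forms $\theta$ on $\cH_{r,R}$ such that $\theta(hh')=\theta(h'\nu(h))$ for all $h,h'$. If $\theta$ vanishes on a two-sided ideal $I$, then $\zeta I=0$.
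\end{cor}

\begin{proof}
Use $\tau(\zeta h'\nu(h))=\tau(h\zeta h')$ and the perfectness of the form.
\end{proof}

\begin{lem}\label{vanish}
For $i\in\ZZ$ and $j\geq0$, we have $E_{n+1}(c_{n+1}X_{n+1}^i)=0$ and $E_{n+1}(L_{n+1}y_{n+1}^j)=0$.
\end{lem}

\begin{proof}
The first element is odd and supercommutes with $\cH_n$. So it generates an ideal of square zero in the semisimple algebra $\cH_{n,\KK}$, and hence it is zero.

For the second, drop the index $n+1$ and let $h\in\cH_n$ be even. By Lemma \ref{Nak},
\[
\tau(Ly^jh)=\tau(c\,\bar Ly^jc\,h)=\tau(\bar LXy^jh)=-\tau(Ly^jh).
\]
So $\tau(E(Ly^j)h)=0$. The same holds for odd $h$ by parity. Hence $E(Ly^j)=0$.
\end{proof}

Let $u$ be an indeterminate, and define power series in $u^{-1}$ by
\begin{equation}\label{Pn}
G_k=\frac1{u-y_k},\qquad P_n=\prod_{k=1}^n\Big(1-\frac{\xi^2uy_k+2u+2y_k}{(u-y_k)^2}\Big)^{-1}.
\end{equation}
The following formulas are analogues of the bubble and curl relations in Heisenberg categories \cite{Kh}.

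\begin{prop}\label{curl}
We have $E_{n+1}(G_{n+1})=u^{-1}P_n$ for $n\geq0$. For $n\geq1$,
\[
E_{n+1}(G_{n+1}T_n)=-u^{-1}\bar L_nG_nP_n,\qquad E_{n+1}(L_{n+1}G_{n+1}T_n)=G_nP_n.
\]
\end{prop}

\begin{proof}
The case $n=0$ holds because $y_1=0$. Let $n\geq1$. Omit the index $n$, and mark the index $n+1$ by a prime. Write $E=E_{n+1}$, $B=E_n(G)$ and $B'=E(G')$. Note that $B'$ commutes with $\cH_n$. By \eqref{aff},
\[
L'T=TL+X'+cc'X,\qquad y'T=Ty+\rho,\quad\text{where }\rho=L'-\bar L-cc'(L'-L).
\]
As $\rho$ commutes with $y$ and $y'$, we get $G'T=TG+\rho GG'$. Lemma \ref{vanish} and \eqref{Ly} now give
\begin{equation}\label{two}
E(G'T)=-\bar LGB',\qquad E(L'G'T)=E(G'T)L+B'=uGB'.
\end{equation}

It remains to compute $B'$. From $\bar L'=\xi y'-L'$, $\;y'G'=uG'-1$ and \eqref{two}, we obtain
\[
E\big((\bar L'-L)G'T\big)=-(u+y+\xi u\bar L)GB'.
\]
The relation $c'T=Tc$ gives $cc'(L'-L)G'T=c\,(\bar L'-L)G'T\,c$. Since $\bar L^2=y+\xi y\bar L$, it follows that
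\[
E(\rho G'T)=(u+\bar L^2)GB'+(u+y+\xi uL)GB'=(2u+2y+\xi y\bar L+\xi uL)GB'.
\]
Thus, by \eqref{Markov},
\begin{align*}
B=E(TGT)&=E\big(G'(1+\xi T)\big)-G\,E(\rho G'T)\\
&=\big((u-y)^2-\xi\bar L(u-y)-2u-2y-\xi y\bar L-\xi uL\big)G^2B'\\
&=\big((u-y)^2-\xi^2uy-2u-2y\big)G^2B'.
\end{align*}
By induction, $B'=u^{-1}P_n$. Substituting this into \eqref{two} completes the proof.
\end{proof}

\section{Some operators on symmetric functions}

Let $t$ be an indeterminate, which will later be set equal to $\xi^2=q+q^{-1}-2$. Let $\Lambda=\bigoplus_d\Lambda^d$ be the ring of symmetric functions in $Y_1,Y_2,\dots$ over $\ZZ[t]$. Write $f[Y+u]$ for the result of adjoining $u$ to the variables of $f$. Put
\[
\omega(x)=\Big(1-t\sum_{l\geq1}l\,x^l\Big)^{-1},\qquad\Omega(u)=\prod_i\omega(Y_i/u),\qquad
\eta(u)f=\Omega(u)f[Y+u]=\sum_{j\in\ZZ}u^j\,\eta_jf.
\]
The operator $\eta_j$ on $\Lambda$ has degree $-j$. For any family $A=(A_j)_{j\in\ZZ}$ of operators with these degrees, define
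\[
N_{a,b}(A)=A_aA_b-t\sum_{l\geq1}l\,A_{a-l}A_{b+l},\qquad\mathcal R_{a,b}(A)=N_{a,b}(A)-N_{b,a}(A).
\]
The sum is finite on each element of $\Lambda$. Define also two matrices, indexed by $i,j\geq0$:
\[
\mathsf T(A)_{ij}=A_{i-j},\qquad\mathsf M(A)_{ij}=\delta_{ij}A_0+t\min(i,j)A_{i-j}.
\]

\begin{lem}\label{quad}
\textup{(1)} We have $\mathcal R_{a,b}(\eta)=0$ for all $a,b$.

\textup{(2)} For any family $A$, we have $[\mathsf M(A),\mathsf T(A)]_{ij}=\mathcal R_{0,i-j}(A)$.
\end{lem}

\begin{proof}
(1) The series $\omega(u_1/u_2)^{-1}\eta(u_1)\eta(u_2)f=\Omega(u_1)\Omega(u_2)f[Y+u_1+u_2]$ is symmetric in $u_1,u_2$. Its coefficient of $u_1^au_2^b$ is $N_{a,b}(\eta)f$.

(2) The entry equals $[A_0,A_{i-j}]+t\sum_{k\geq0}(\min(i,k)-\min(k,j))A_{i-k}A_{k-j}$. Now use $\min(i,k)-\min(k,j)=\max(k-j,0)-\max(k-i,0)$.
\end{proof}

Let $V=\Lambda[z]=\bigoplus_{j\geq0}z^j\Lambda$, graded with $\deg z=1$. We also write $z$ for multiplication by $z$. Let $\pi$ be the projection onto $\Lambda$, and let $\Delta=z^{-1}(1-\pi)$. Let $\beta$ and $M$ be the degree zero operators on $V$ with matrices $\mathsf T(\eta)$ and $\mathsf M(\eta)$. Thus
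\begin{equation}\label{beta}
\beta(z^jf)=\sum_{i\geq0}z^i\eta_{i-j}f=\text{the polynomial part of }\;\Omega(z)\,z^jf[Y+z].
\end{equation}
This shows that $\beta$ is the composite of $z^jf\mapsto z^jf[Y+z]$ and of truncated multiplication by $\Omega(z)$. In each degree, both maps are unitriangular with respect to the power of $z$. So $\beta$ is invertible over $\ZZ[t]$. From the matrices and Lemma \ref{quad}, we read off
\begin{equation}\label{rel0}
\Delta\beta z=\beta,\qquad[M,\pi]=[M,\beta]=0,\qquad[\Delta,M]=t\beta\Delta,\qquad M|_\Lambda=\pi\beta|_\Lambda.
\end{equation}

The operators needed in \S5 are
\begin{equation}\label{Ds}
D_s=\pi(\beta^2\Delta)^s\beta|_\Lambda=\pi\beta(\beta\Delta\beta)^s|_\Lambda\qquad(s\geq0).
\end{equation}
We now show that they obey the same quadratic relations as the $\eta_s=\pi\Delta^s\beta|_\Lambda$.

\begin{prop}\label{Dquad}
The operators \eqref{Ds} extend to a family $D=(D_j)_{j\in\ZZ}$, defined over $\ZZ[t]$, such that $\mathcal R_{a,b}(D)=0$ for all $a\geq0$ and $b\in\ZZ$. Moreover, $\beta f=\sum_{s\geq0}(z\beta^{-2})^sD_sf$ for $f\in\Lambda$.
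\end{prop}

\begin{proof}
Put $\Delta_m=\beta^m\Delta$ and $z_m=z\beta^{-m}$. By \eqref{rel0},
\begin{equation}\label{relm}
\Delta_mz_m=1,\qquad z_m\Delta_m=1-\pi,\qquad\Delta_m\beta z_m=\beta,\qquad[\Delta_m,M]=t\beta\Delta_m.
\end{equation}
Since $\Delta_2$ lowers degrees, we have $\sum_{j\geq0}z_2^j\pi\Delta_2^j=1$ and $V=\bigoplus_jz_2^j\Lambda$. In this new decomposition, an operator $F$ has matrix entries $\pi\Delta_2^iFz_2^j|_\Lambda$.

By \eqref{relm}, the $(i,j)$ entry of $\beta$ depends only on $i-j$. Call it $D_{i-j}$. This agrees with \eqref{Ds} and gives the last assertion. Next, $M$ commutes with $\pi$, restricts to $D_0$ on $\Lambda$, and satisfies $\Delta_2Mz_2=M+t\beta$. So its new matrix is $\mathsf M(D)$. As $[M,\beta]=0$, Lemma \ref{quad}(2) yields
\begin{equation}\label{R0}
\mathcal R_{0,b}(D)=0\qquad(b\in\ZZ).
\end{equation}

To obtain the other relations, we may extend scalars to $\mathbb Q(t)$. Let $\partial_0=t^{-1}\partial/\partial p_1$, acting $z$-linearly on $V$, and put $\partial_{m+1}=t^{-1}[\partial_m,M]$. We claim that
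\begin{equation}\label{dm}
[\partial_m,\pi]=0,\qquad[\partial_m,\Delta_m]=0,\qquad[\partial_m,\beta]=\Delta_m\beta.
\end{equation}
For $m=0$, this follows from $\partial_0\Omega(u)=u^{-1}\Omega(u)$, which gives $[\partial_0,\eta_j]=\eta_{j+1}$. Assume \eqref{dm} for $m$. The first relation for $m+1$ is clear. The third follows from
\[
[\partial_{m+1},\beta]=t^{-1}[\Delta_m\beta,M]=\beta\Delta_m\beta.
\]
Commuting $[\partial_m,\Delta_m]=0$ with $M$ gives $[\partial_{m+1},\Delta_m]=-[\partial_m,\beta\Delta_m]=-\Delta_m\beta\Delta_m$. Therefore
\[
[\partial_{m+1},\beta\Delta_m]=\beta\Delta_m\beta\Delta_m-\beta\Delta_m\beta\Delta_m=0,
\]
which proves the claim.

As $\partial_2$ commutes with $\Delta_2$ and with $z_2\Delta_2$, and $\Delta_2$ is surjective, $\partial_2$ also commutes with $z_2$. It preserves $\Lambda$, and \eqref{dm} gives $[\partial_2,D_j]=D_{j+1}$ for all $j$. Hence
\[
[\partial_2,\mathcal R_{a,b}(D)]=\mathcal R_{a+1,b}(D)+\mathcal R_{a,b+1}(D).
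\]
The proposition follows from \eqref{R0} by induction on $a$.
\end{proof}

For a partition $\mu=(\mu_1\geq\dots\geq\mu_l>0)$ of $d$, let $D_\mu=D_{\mu_l}\cdots D_{\mu_1}$. It restricts to a linear form on $\Lambda^d$.

\begin{thm}\label{unimod}
The forms $D_\mu$ with $|\mu|=d$ are a basis of the dual of the $\ZZ[t]$-module $\Lambda^d$.
\end{thm}

\begin{proof}
Their number is the rank of $\Lambda^d$. So it suffices to show, over any residue field of $\ZZ[t]$, that each nonzero $f\in\Lambda^d$ has $D_\mu f\neq0$ for some $\mu$. We prove by induction on $d>0$ that $\mu$ can be chosen with $\mu_1=m$, where $m$ is the largest integer such that $D_mf\neq0$.

First, $m$ exists and is positive. Otherwise $\beta f\in\Lambda$, by Proposition \ref{Dquad}. But by \eqref{beta}, $\beta f$ has the same degree in $z$ as $f[Y+z]$, and this degree is positive.

Next, for $s>m$,
\[
D_sD_mf=N_{s,m}(D)f=N_{m,s}(D)f=0.
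\]
If $m=d$, take $\mu=(d)$. If $m<d$, induction applied to $D_mf$ gives a partition $\mu'$ of $d-m$ with $\mu'_1\leq m$ and $D_{\mu'}D_mf\neq0$. Take $\mu=(m,\mu')$.
\end{proof}

We denote by $\{f_\mu\}$ the basis of $\Lambda^d$ dual to $\{D_\mu\}$.

\begin{exam}
We have $f_\emptyset=1$ and $f_{(1)}=p_1$. The values of $D_{(1,1)}$ (first row) and $D_{(2)}$ (second row) on the basis $e_2,p_2$ of $\Lambda^2$ are
\[
\begin{pmatrix}1+3t+t^2&3t+4t^2+t^3\\2+t&1+3t+t^2\end{pmatrix}.
\]
This matrix is not triangular, but its determinant is $1$.
\end{exam}

\section{The head parts and a basis for the generic centre}

We now set $t=\xi^2$. For $n\geq1$, define two maps $\cH_{n+1}\to\cH_n$ by
\[
\mathsf a(h)=-c_nE_{n+1}(hT_n)c_n,\qquad\mathsf b(h)=E_{n+1}(hT_n).
\]
For $g=\sum_jz^jg_j\in V$, put $g\langle n\rangle=\sum_jy_n^j\,g_j(y_1,\dots,y_n)\in\cH_n$. If $g\in\Lambda$, this also makes sense for $n=0$. The tail parts will lie in $\cF_n^{<d}$, the $\cA$-span of the monomials in $y_1,\dots,y_n$ of degree less than $d$. Note that $\cF_n^{<d}=0$ for $d\leq0$.

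\begin{prop}\label{head}
Let $g\in V$ be homogeneous of degree $d$, and let $h\in g\langle n+1\rangle+\cF_{n+1}^{<d}$. Then $E_{n+1}(h)\in(\pi\beta g)\langle n\rangle+\cF_n^{<d}$. If $n\geq1$, then
\[
\mathsf a(h)\in L_n\big((\Delta\beta g)\langle n\rangle+\cF_n^{<d-1}\big),\qquad
\mathsf b(L_{n+1}h)\in(\beta g)\langle n\rangle+\cF_n^{<d}.
\]
\end{prop}

\begin{proof}
Write $h=p(y_{n+1})$, where $p(u)$ is a polynomial in $y_1,\dots,y_n,u$. Let $\CT$ denote the coefficient of $u^0$. Then $h=\CT(u\,p(u)G_{n+1})$. The three maps commute with left multiplication by $y_1,\dots,y_n$. So Proposition \ref{curl} gives
\[
E_{n+1}(h)=\CT(pP_n),\qquad\mathsf a(h)=L_n\CT(pG_nP_n),\qquad\mathsf b(L_{n+1}h)=\CT(u\,pG_nP_n).
\]
Expand these expressions, treating $u$ and the $y_k$ as variables of degree one. By \eqref{Pn}, $P_n$ is $\prod_{k\leq n}\omega(y_k/u)$ plus terms of negative degree. So, modulo the stated tails, we may replace $P_n$ by this product and $p$ by its part of degree $d$.

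For $g=z^jf$, the product $pP_n$ is then replaced by $u^j(\eta(u)f)\langle n\rangle$. Since $uG_n=\sum_{i\geq0}y_n^iu^{-i}$, the three constant terms become
\[
(\eta_{-j}f)\langle n\rangle,\qquad\sum_{i\geq0}y_n^i(\eta_{i+1-j}f)\langle n\rangle,\qquad\sum_{i\geq0}y_n^i(\eta_{i-j}f)\langle n\rangle.
\]
By \eqref{beta}, these are the asserted head parts.
\end{proof}

Let $\mathcal P_r$ be the set of partitions $\mu$ with $2|\mu|+\ell(\mu)\leq r$. Sending $\mu$ to $(2\mu_1+1,2\mu_2+1,\dots)$, completed by parts equal to $1$, is a bijection onto the partitions of $r$ into odd parts. So $|\mathcal P_r|=|\SP_r|$.

\begin{thm}\label{basis}
There are linear forms $\phi_\mu:\cH_r\to\cA$ $(\mu\in\mathcal P_r)$ such that the matrix $\big(\phi_\mu(f_{\mu'}\langle r\rangle)\big)_{\mu,\mu'\in\mathcal P_r}$ is unitriangular. We have $\cZ_\cA=\cJ_\cA$. For every $\cA$-algebra $R$, the $f_\mu\langle r\rangle$ with $\mu\in\mathcal P_r$ form a basis of $\cJ_R$.
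\end{thm}

\begin{proof}
For $n\geq2s+1$, consider $\mathsf D_s=E_{n-2s}(\mathsf b\mathsf a)^s:\cH_n\to\cH_{n-2s-1}$. By Proposition \ref{head} and \eqref{Ds}, for $f\in\Lambda^d$,
\[
\mathsf D_s\big(f\langle n\rangle+\cF_n^{<d}\big)\subseteq(D_sf)\langle n-2s-1\rangle+\cF^{<d-s}_{n-2s-1}.
\]
For $\mu\in\mathcal P_r$ with $l$ parts, the composite $\phi_\mu=\tau\,\mathsf D_{\mu_l}\cdots\mathsf D_{\mu_1}$ is defined on $\cH_r$. It satisfies
\[
\phi_\mu(f\langle r\rangle)=0\quad\text{if }d<|\mu|,\qquad\phi_\mu(f\langle r\rangle)=D_\mu f\quad\text{if }d=|\mu|.
\]
This gives the unitriangularity.

It follows that the $f_\mu\langle r\rangle$ are linearly independent over every $R$. By counting, they form a basis of $\cZ_\KK$. The coordinates of any $\zeta\in\cZ_\cA$ solve a unitriangular system over $\cA$ with right hand sides $\phi_\mu(\zeta)\in\cA$, so they lie in $\cA$. Hence the $f_\mu\langle r\rangle$ span $\cZ_\cA$, and $\cZ_\cA=\cJ_\cA$. Finally, $\cJ_R$ is spanned by the image of $\cJ_\cA$.
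\end{proof}

\section{The centre over a field: the regular case}

Let $\Bbbk$ be an algebraically closed field which is an $\cA$-algebra. Let $\cO$ be the localisation of $\cA$ at the kernel of $\cA\to\Bbbk$. The \emph{residue} of a box of content $a$ is the image of $\gamma_a$ in $\Bbbk$. We divide $\SP_r$ into \emph{classes} according to the multiset of residues. For a class $\bb$, put $\one_\bb=\sum_{\la\in\bb}\one_\la$.

\begin{lem}\label{class}
We have $\one_\bb\in\cJ_\cO$. The algebra $\one_\bb\cJ_\Bbbk$ is local of dimension $|\bb|$. The superalgebra $\one_\bb\cH_{r,\Bbbk}$ has at most $|\bb|$ simple supermodules.
\end{lem}

\begin{proof}
For $f\in\cJ_\cO$, let $f(\la)\in\cO$ be its eigenvalue on $U^\la$. If $\la\in\bb$ and $\mu\notin\bb$, then $f(\la)-f(\mu)$ is a unit for some elementary symmetric polynomial $f$. Multiplying the elements $(f-f(\mu))/(f(\la)-f(\mu))$ over all such $\mu$ gives $h_\la\in\cJ_\cO$ with value $1$ at $\la$ and value $0$ outside $\bb$. Then $\one_\bb=1-\prod_{\la\in\bb}(1-h_\la)$.

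By Theorem \ref{basis}, $\one_\bb\cJ_\Bbbk$ is the reduction of the free module $\one_\bb\cJ_\cO$, which has rank $|\bb|$. It is local because $\one_\bb\prod_{\la\in\bb}(f-f(\la))=0$ for all $f\in\cJ_\cO$. In the same way, Proposition \ref{known}(2) shows that the even traces on $\one_\bb\cH_{r,\Bbbk}$ form a space of dimension $|\bb|$. The characters of the simple supermodules are linearly independent elements of this space, since $2\neq0$ in $\Bbbk$.
\end{proof}

Suppose that $\Phi_{2e}(q)=0$ in $\Bbbk$ for some $e\geq2$, and take the least such $e$. The integers $d$ with $\Phi_d(q)=0$ are the order of $q$ and, in characteristic $p$, its multiples by powers of $p$. They are all even. Hence
\begin{equation}\label{order}
d\geq3\text{ and }\Phi_d(q)=0\implies2e\mid d.
\end{equation}
Exactly one of $a-b$ and $a+b+1$ is even. So \eqref{gamma} and \eqref{order} give
\begin{equation}\label{res}
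\gamma_a=\gamma_b\text{ in }\Bbbk\iff a\equiv b\ \text{ or }\ a+b+1\equiv0\pmod{2e}.
\end{equation}

The next lemma uses the queer $q$-permutation supermodules $x_\la\cH_r$ of \cite{DW,DGLW}. In our normalisation, $x_\la=\sum_{w\in\fS_\la}v^{\ell(w)}T_w$, where $\ell(w)$ is the Coxeter length.

\begin{lem}\label{perm}
Let $e$ be as above, and assume $r<2e$. Let $\la\in\SP_r$.
\begin{enumerate}
\item The class of $\la$ is $\{\la\}$.
\item There is an even idempotent $\epsilon_\la\in\cH_{r,\cO}$ with $\epsilon_\la\cH_{r,\cO}=\one_\la x_\la\cH_{r,\cO}$.
\item The even centre of $\epsilon_\la\cH_{r,\Bbbk}\epsilon_\la$ is one-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\la'_j$ be the number of parts $\geq j$. For $1\leq j\leq e$, \eqref{res} shows that the residue $\gamma_{j-1}$ has multiplicity $n_j=\la'_j+\la'_{2e+1-j}$. For $j<e$, the difference $n_j-n_{j+1}$ is the number of parts equal to $j$ minus the number of parts equal to $2e-j$. Since $r<2e$, these two parts cannot both occur. So the residues determine all parts other than $e$, and the size $r$ then determines $\la$.

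(2) For $x=1+vT_i$, the defining relations give $x^2=(1+q)x$ and $xc_ic_{i+1}x=(q-1)x$. Hence $x\cdot\frac12(1-c_ic_{i+1})\cdot x=x$.

Choose $\lfloor\la_j/2\rfloor$ disjoint pairs $\{i,i+1\}$ in the $j$th orbit of $\fS_\la$, for each $j$. Let $x_0$ and $h$ be the products of $1+vT_i$ and of $\frac12(1-c_ic_{i+1})$, respectively, over all these pairs. Then $x_0hx_0=x_0$. Write $x_\la=x_0\Sigma=\Sigma'x_0$, where $\Sigma$ and $\Sigma'$ are sums over distinguished coset representatives. We obtain
\[
x_\la hx_\la=\Sigma'x_0\Sigma=x_\la\Sigma=\alpha x_\la,\qquad
\alpha=\prod_j\bigg((1+q)^{-\lfloor\la_j/2\rfloor}\prod_{k=1}^{\la_j}\frac{q^k-1}{q-1}\bigg).
\]
The scalar $\alpha$ is a product of $\Phi_d(q)$ with $3\leq d\leq r$, so it is a unit of $\cO$ by \eqref{order}. By (1), $\one_\la\in\cH_{r,\cO}$. Take $\epsilon_\la=\alpha^{-1}\one_\la x_\la h$.

(3) Let $l=\ell(\la)$ and $\mathcal E=\epsilon_\la\cH_{r,\cO}\epsilon_\la=\End(\one_\la x_\la\cH_{r,\cO})$. We first show that $\mathcal E$ has rank $2^l$. The multiplicity of $U^\la$ in $\cH_{r,\KK}x_\la$ is determined by the value of $\chi^\la$ on the idempotent proportional to $x_\la$. This value is an integer, so it can be computed at $v=1$. There the module is the $\la$-weight space of the tensor superspace. By Sergeev duality (see \cite[\S2.2]{WW}), the multiplicity is the coefficient of $Y^\la$ in $2^{-\lceil l/2\rceil}Q_\la$, which is $2^{\lfloor l/2\rfloor}$. Taking the type of $U^\la$ into account, we get $\dim\mathcal E_\KK=2^l$.

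By \cite[Lem.~4.1, Cor.~4.3]{DW}, left multiplication by $\sum_{k=1}^{\la_j}q^{k-1}c_{\la_1+\dots+\la_{j-1}+k}$ preserves $x_\la\cH_r$. It defines an odd element $\kappa_j\in\mathcal E$. Distinct $\kappa_j$ anticommute, and
\[
\kappa_j^2=1+q^2+\dots+q^{2\la_j-2}.
\]
A non-degenerate Clifford superalgebra is simple. So, by dimension, $\mathcal E_\KK$ is the Clifford superalgebra on $\kappa_1,\dots,\kappa_l$.

By \eqref{order}, $\kappa_j$ is invertible in $\mathcal E$ unless $\la_j=e$, and this happens for at most one $j$. Consider the projection $\prod_{\la_j\neq e}\frac12(1+\operatorname{Ad}\kappa_j)$ on the even part of $\mathcal E$. It kills every even monomial in the $\kappa_j$ other than $1$. So it has rank one over $\cO$, and hence also over $\Bbbk$. Over $\Bbbk$, its image contains the even centre.
\end{proof}

\begin{thm}\label{regular}
If $\Psi_r(q)\neq0$ in $\Bbbk$, then $\cZ_\Bbbk=\cJ_\Bbbk$.
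\end{thm}

\begin{proof}
{\bf Case 1 ($\Phi_{2e}(q)\neq0$ for all $2\leq e\leq r$).} By \eqref{gamma}, each $4+\xi^2\gamma_a$ with $0\leq a<r$ is a unit of $\cA$ times a product of these $\Phi_{2e}(q)$. So $\Gamma$ is invertible in $\cH_{r,\Bbbk}$. By Lemma \ref{Nak}, $h\mapsto\tau(h\Gamma)$ is a non-degenerate even trace. Hence $\cZ_\Bbbk$ is isomorphic to the space of even traces. This space has dimension $|\SP_r|=\dim\cJ_\Bbbk$, by Proposition \ref{known}(2) and Theorem \ref{basis}.

{\bf Case 2 (otherwise).} The least $e\geq2$ with $\Phi_{2e}(q)=0$ satisfies $r<2e$, so Lemma \ref{perm} applies. By Lemma \ref{class}, $\one_\la\cH_{r,\Bbbk}$ has only one simple supermodule. It is therefore generated, as a two-sided ideal, by the nonzero even idempotent $\epsilon_\la$. Let $\zeta\in\cZ_\Bbbk$. By Lemma \ref{perm}(3), $\zeta\epsilon_\la=\alpha_\la\epsilon_\la$ for some scalar $\alpha_\la$. Hence $\zeta\one_\la=\alpha_\la\one_\la$, and $\zeta=\sum_\la\alpha_\la\one_\la\in\cJ_\Bbbk$.
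\end{proof}

\section{The centre over a field: the singular case}

In this section, $\Bbbk=\CC$ and $v$ is a primitive $4e$th root of unity, with $e\geq2$. We will see in \S8 that this case is sufficient. Here \eqref{res} holds, and $2+\xi^2\gamma_{e-1}=-2$. For a class $\bb$, let $m(\bb)$ be the multiplicity of the residue $\gamma_{e-1}$.

\begin{lem}\label{count}
The superalgebra $\one_\bb\cH_{r,\CC}$ has exactly $|\bb|$ simple supermodules.
\end{lem}

\begin{proof}
As $q$ has even order, $q^k\neq1$ for odd $k$. So, for odd $k$, the function $g_k$ of Proposition \ref{known}(3) specialises to a nonzero multiple of $p_k$ plus a polynomial in smaller power sums. The products $\prod_ig_{\mu_i}$, for partitions $\mu$ of $r$ into odd parts, therefore remain linearly independent. Hence so do the characters $\chi^\la$. For $\la\in\bb$, the specialisation of $\chi^\la$ is the character of a reduction of $U^\la$, and so it is a sum of simple characters of $\one_\bb\cH_{r,\CC}$. Thus there are at least $|\bb|$ of these. Now apply Lemma \ref{class}.
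\end{proof}

Let $\mathcal K_r$ be the subalgebra of $\cH_{r,\CC}$ generated by $c_r$ and $X_r^{\pm1}$, and let $\mathcal B_r=\cH_{r-1,\CC}\,\mathcal K_r$. We need the following multiplicity-free branching theorem. It is proved in \cite[\S5]{BK1} and extended to the present roots of unity in \cite[\S3]{Ts}.

\begin{prop}\label{branch}
Let $S$ be a simple $\cH_{r,\CC}$-supermodule, and let $S[\gamma]\neq0$ be a generalised eigenspace of $y_r$ on $S$. Then the socle of the $\mathcal B_r$-supermodule $S[\gamma]$ is simple and has the same type as $S$.
\end{prop}

Let $\mathcal S$ be a finite dimensional simple superalgebra over $\CC$, with simple supermodule $S$, and let $\nu$ be an even automorphism of $\mathcal S$. The quotient of $\mathcal S$ by the span of its supercommutators is one-dimensional. Let $\sg(S)$ be the scalar by which $\nu$ acts on this quotient. This scalar is multiplicative for super tensor products, and it has the following description.
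\begin{itemize}
\item In type $\mathtt M$, $\nu$ is conjugation by a homogeneous operator $\sigma$ on $S$. We have $\sg(S)=1$ if $\sigma$ is even, and $\sg(S)=-1$ if $\sigma$ is odd.
\item In type $\mathtt Q$, we have $\mathcal S=M_n(\CC)\otimes\mathcal C_1$, and $\nu$ is the tensor product of an inner automorphism with $c_1\mapsto\sg(S)c_1$. So $\nu$ is conjugation by an even operator $\sigma$ on $S$, and $\sigma\iota=\sg(S)\iota\sigma$ for an odd automorphism $\iota$ of $S$.
\end{itemize}
In both cases $\sigma$ is unique up to a scalar. If $\sg(S)=1$, then $\sigma$ is an even unit of $\mathcal S$.

We apply this to the automorphism $\nu$ of Lemma \ref{Nak}. A related sign appears in the Nakayama automorphism of cyclotomic quiver Hecke superalgebras \cite{LS2}.

\begin{lem}\label{sign}
Let $S$ be a simple supermodule of $\one_\bb\cH_{r,\CC}$. Then $\nu$ preserves $\Ann S$, and $\sg(S)=(-1)^{m(\bb)}$.
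\end{lem}

\begin{proof}
For even $h\in\cH_r$, the element $\nu(h)-h=[\Gamma^{-1}h,\Gamma]$ is a commutator over $\KK$. By Proposition \ref{known}(2), it lies in $[\cH_r,\cH_r]$. So $\nu$ fixes the character of $S$, and hence preserves $\Ann S$.

We compute the sign by induction on $r$, the case $r=0$ being trivial. Choose $\gamma$ with $S[\gamma]\neq0$, and let $S'$ be the socle in Proposition \ref{branch}. By Lemma \ref{Nak}, $\nu$ fixes $y_r$, preserves $\mathcal K_r$, and restricts to the automorphism $\nu$ of $\cH_{r-1,\CC}$. So $\sigma$ preserves $S'$, and so does $\iota$ in type $\mathtt Q$. Since $S'$ and $S$ have the same type, $\sg(S)=\sg(S')$.

The superalgebra $\mathcal B_r/\Ann S'$ is the tensor product of a simple quotient of $\cH_{r-1,\CC}$ and a simple quotient of $\mathcal K_r$. The residues of the first factor are those of $\bb$ with one copy of $\gamma$ removed. In the second factor, $X_r+X_r^{-1}=2+\xi^2\gamma$.

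If $\gamma\neq\gamma_{e-1}$, then $1+X_r$ is an even unit of the second factor, and $\nu$ is conjugation by it. So this factor has sign $1$. If $\gamma=\gamma_{e-1}$, then $(1+X_r)^2=0$ there. As $c_r(1+X_r)=(1+X_r)c_rX_r$, the ideal generated by $1+X_r$ is nilpotent, and so $X_r=-1$. The factor is then $\mathcal C_1$, with $\nu(c_r)=-c_r$, and it has sign $-1$. The lemma follows.
\end{proof}

\begin{prop}\label{extra}
If $|\bb|\geq2$ and $m(\bb)$ is even, then $\one_\bb\cZ_\CC\neq\one_\bb\cJ_\CC$.
\end{prop}

\begin{proof}
Let $S$ be a simple supermodule of $\one_\bb\cH_{r,\CC}$. By Lemma \ref{sign}, there is an even unit $\sigma$ of $\cH_{r,\CC}/\Ann S$ with $\nu(h)=\sigma h\sigma^{-1}$ on $S$. The nonzero even form $\theta_S(h)=\operatorname{tr}_S(h\sigma)$ satisfies $\theta_S(hh')=\theta_S(h'\nu(h))$. By Corollary \ref{twisted}, it corresponds to an element $\zeta_S\in\cZ_\CC$ with $\zeta_S\Ann S=0$. In particular, $\zeta_S\in\one_\bb\cZ_\CC$, and $\zeta_S$ annihilates the radical.

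The $\theta_S$ factor through distinct simple quotients, so the $\zeta_S$ are linearly independent. By Lemma \ref{count}, there are $|\bb|$ of them. Suppose that $\one_\bb\cZ_\CC=\one_\bb\cJ_\CC$. By Lemma \ref{class}, this algebra is local and is spanned by the $\zeta_S$. So $\one_\bb$ annihilates the radical. Then $\one_\bb\cH_{r,\CC}$ is semisimple with at least two simple supermodules, and its even centre is not local. This is a contradiction.
\end{proof}

\begin{thm}\label{singular}
If $r\geq2e$, then $\cZ_\CC\neq\cJ_\CC$.
\end{thm}

\begin{proof}
The case $(e,r)=(2,6)$ is Lemma \ref{exception}. In all other cases, consider the following two distinct strict partitions of $r$, given by their sets of parts.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$r\bmod2e$&first partition&second partition\\\hline
$0$&$\{r\}$&$\{r-1,\,1\}$\\\hline
$e$&$\{r-1,\,1\}$&$\{r-1-2e,\,2e,\,1\}$\\\hline
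otherwise&$\{r\}$&$\{r-2e,\,2e\}$\\\hline
\end{tabular}
\end{center}
(In the middle line, $r-1-2e>1$ because $(e,r)\neq(2,6)$.) By \eqref{res}, the two partitions lie in the same class $\bb$. A row contains an odd number of boxes of residue $\gamma_{e-1}$ if and only if its length is congruent to $e$ modulo $2e$. The first partition has no such row. So $m(\bb)$ is even, and Proposition \ref{extra} applies.
\end{proof}

\section{Proof of the main theorem and an application}

\begin{proof}[Proof of Theorem \ref{main}]
By Convention \ref{conv}, we may assume that $R$ is an $\cA$-algebra. Part (1) is contained in Theorem \ref{basis}.

For (2), consider the map of free $\cA$-modules
\[
\Theta:(\cH_r)_{\bar0}\longrightarrow\cA^{\mathcal P_r}\oplus\cH_r^{\oplus(2r-1)},\qquad
h\longmapsto\big((\phi_\mu(h))_\mu,\ ([h,T_i])_i,\ ([h,c_j])_j\big).
\]
By Theorem \ref{basis}, $\cZ_R=\cJ_R\oplus\ker\Theta_R$ for every $R$. Let $I\subseteq\cA$ be the ideal generated by the minors of $\Theta$ whose size is the rank of $(\cH_r)_{\bar0}$. By McCoy's theorem, $\Theta_R$ is injective if and only if $I$ has zero annihilator in $R$.

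Let $2\leq e\leq r/2$. By Theorem \ref{singular}, each of these minors vanishes at a complex primitive $4e$th root of unity. It is therefore divisible by $\Phi_{4e}(v)=\Phi_{2e}(q)$. Hence $I\subseteq(\Psi_r(q))$. By Theorem \ref{regular}, every prime ideal containing $I$ contains $\Psi_r(q)$, so some power of $\Psi_r(q)$ lies in $I$. Thus $I$ has zero annihilator in $R$ if and only if $\Psi_r(q)$ does.
\end{proof}

Recall from \cite{DW,DGLW} the queer $q$-Schur superalgebra
\[
\mathcal Q_q(n,r;R)=\End_{\HCR}\Big(\bigoplus_\la x_\la\HCR\Big),
\]
where $\la$ runs over the compositions of $r$ into $n$ non-negative parts. Its centre for generic $q$ is studied in \cite{LY}.

\begin{cor}
Let $n\geq r$ and $2,q\in R^\times$. The right multiplications by the elements $f_\mu(y_1,\dots,y_r)$, $\mu\in\mathcal P_r$, form a basis of the even centre of $\mathcal Q_q(n,r;R)$ if and only if $\Psi_r(q)$ is not a zero divisor in $R$.
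\end{cor}

\begin{proof}
Since $n\geq r$, one of the summands is $\HCR$ itself. An even central endomorphism restricts to a bimodule endomorphism of this summand, that is, to multiplication by some $\zeta\in\cZ_R$. It commutes with the surjections $\HCR\to x_\la\HCR$, so it is right multiplication by $\zeta$ on every summand. Thus right multiplication identifies $\cZ_R$ with the even centre of $\mathcal Q_q(n,r;R)$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Over a field in which $\Psi_r(q)=0$, Theorem \ref{main} gives $\dim\cZ_R>|\SP_r|$. We have not determined this dimension.
\end{rem}

\appendix
\section{An extra central element in rank six}

For $(e,r)=(2,6)$, no class satisfies the hypothesis of Proposition \ref{extra}. We construct a central element from a non-semisimple quotient instead.

\begin{lem}\label{exception}
If $r=6$ and $v\in\CC$ is a primitive $8$th root of unity, then $\cZ_\CC\neq\cJ_\CC$.
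\end{lem}

\begin{proof}
In $\CC$, we have $\xi^2=-2$ and $(\gamma_0,\dots,\gamma_5)=(0,2,2,0,0,2)$. Let $\mathcal D$ be obtained from $\mathcal C_6$ by adjoining an odd generator $\varepsilon$ with $\varepsilon^2=0$ and $\varepsilon c_j=-c_j\varepsilon$. Define
\[
\psi(c_j)=c_j,\qquad\psi(T_i)=\tfrac\xi2(1-c_ic_{i+1})+\varepsilon(c_i-c_{i+1}).
\]
Direct multiplication shows that this is a homomorphism $\psi:\cH_{6,\CC}\to\mathcal D$. In particular, both sides of the braid relation are sent to $\frac\xi2(c_ic_{i+1}+c_{i+1}c_{i+2})-\varepsilon(c_i-c_{i+2})$. The map is surjective because $c_1-c_2$ is invertible.

Consider the odd unit $\sigma=\big(1-\xi\varepsilon(c_2+c_4+c_6)\big)c_1c_3c_5$ of $\mathcal D$. We have
\[
\sigma\varepsilon\sigma^{-1}=-\varepsilon,\qquad\sigma c_k\sigma^{-1}=c_k\ \ (k\text{ odd}),\qquad\sigma c_k\sigma^{-1}=-c_k+2\xi\varepsilon\ \ (k\text{ even}).
\]
So conjugation by $\sigma$ fixes $c_1$ and sends $\psi(\check T_i)=\frac\xi2(1+c_ic_{i+1})+\varepsilon(c_i-c_{i+1})$ to $\psi(T_i)$. Since $c_1$ and the $\check T_i$ generate $\cH_6$, Lemma \ref{Nak} gives $\psi(\nu(h))=\sigma\psi(h)\sigma^{-1}$ for all $h$. As $X_k=c_k\nu(c_k)$, it follows that $\psi(y_k)=0$ for odd $k$ and $\psi(y_k)=2$ for even $k$.

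Let $\operatorname{top}:\mathcal D\to\CC$ be the coefficient of $c_1\cdots c_6\varepsilon$. It vanishes on commutators, because each of the seven generators commutes with the product of the other six. Hence $\theta(h)=\operatorname{top}(\psi(h)\sigma)$ is a nonzero even form with $\theta(hh')=\theta(h'\nu(h))$. By Corollary \ref{twisted}, there is a nonzero $\zeta\in\cZ_\CC$ with $\zeta\ker\psi=0$.

Suppose that $\zeta\in\cJ_\CC$. By Proposition \ref{known}(1), the element
\[
h=(y_3-\gamma_2)(y_6-\gamma_0)(y_6-\gamma_4)\in\cH_6
\]
annihilates $U^{(6)}$, $U^{(5,1)}$ and $U^{(3,2,1)}$. So $fh=f(4,2)\,h$ for all $f\in\cJ_\cA$. After specialisation, $\zeta h=\alpha h$, where $\alpha$ is the value of $\zeta$ on the residues of $(4,2)$. On the other hand, $\psi(h)=-8$, so $\zeta h=-8\zeta$. Thus $\zeta=-\alpha h/8$.

The partitions $(6)$ and $(4,2)$ have the same residues. So $\zeta$ acts by $\alpha$ on a reduction of $U^{(6)}$, while $h$ acts there by zero. Hence $\alpha=0$ and $\zeta=0$, a contradiction.
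\end{proof}

\end{document}
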